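# Deformed mesh algebras: classification, symmetry, period and Calabi–Yau dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreu Juan and Saorín determined the symmetry, period and Calabi–Yau dimension of the finite-dimensional mesh algebras. These are the Auslander algebras of the *standard* finite triangulated categories. We remove the standardness hypothesis. Over any algebraically closed field, we classify the Auslander algebras of all finite triangulated categories, or equivalently all twisted 3-periodic algebras. We then determine their symmetry, period and Calabi–Yau Frobenius dimension. Non-standard algebras occur only in characteristics 2, 3 and 5, and they obey the formulas of characteristic zero.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p\ge0$. Our $k$-algebras are finite-dimensional, basic, connected and different from $k$. Paths are composed from left to right.

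Let $\Delta\ne A_1$ be a simply laced Dynkin diagram with Coxeter number $h$. Let $\rho$ be an automorphism of $\mathbb Z\Delta$ coming from a symmetry of $\Delta$. It has order $t=2$ or $3$, except that for $A_{2n}$ one has $\rho^2=\tau^{-1}$ and puts $t=2$. As in [AS], a *type* $(\Delta,m,t)$ specifies the translation quiver
$$Q=\mathbb Z\Delta/G,\qquad G=\langle\gamma\rangle,\qquad \gamma=\tau^{-m}\ \ (t=1),\qquad \gamma=(\rho\tau^m)^{-1}\ \ (t=2,3).$$

Give $\mathbb Z\Delta$ a height function increasing by one along arrows. The *degree* of an automorphism is the amount by which it raises heights. Thus $\ell:=\deg\gamma$ is $2m-1$ in type $(A_{2n},m,2)$ and $2m$ otherwise.

The Nakayama permutation $\nu$ is $\rho^{2n-1}$ for $A_{2n}$. It is $\rho\tau^{1-h/2}$ for $A_{2n-1},D_{2n+1},E_6$, and $\tau^{1-h/2}$ otherwise. Put $S=\nu\tau^{-1}$.

The *mesh algebra* is $\Pi=kQ/(r_X)_{X\in Q_0}$, where $r_X=\sum_{\alpha:Y\to X}\sigma(\alpha)\alpha$. We call $\Lambda$ a *deformed mesh algebra* of type $(\Delta,m,t)$ if $\operatorname{gr}\Lambda\cong\Pi$ for the radical filtration. It is *standard* if $\Lambda\cong\Pi$. The following is essentially known; see §2.

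**Proposition 1.1.** For an algebra $\Lambda$, the following are equivalent.

1. $\Lambda$ is twisted 3-periodic: it is self-injective and $\Omega^3_{\Lambda^e}\Lambda$ is an invertible bimodule.
2. $\operatorname{proj}\Lambda$ admits a triangulated structure.
3. $\Lambda$ is a deformed mesh algebra.

### Previous results

- Andreu Juan and Saorín [AS], building on [BBK, D, IV], determined the symmetry, period and Calabi–Yau dimensions in the standard case.
- Amiot [Am] proved standardness when $Q$ has more vertices than $\Delta$ has positive roots. Muro [M] proved existence and uniqueness of enhancements, and recorded that the non-standard examples were not classified.
- For $m=1$, Białkowski, Erdmann and Skowroński introduced deformed preprojective algebras [BES1]. They classified those of type $(A_{2n},1,2)$ and proved them symmetric [BES2], and proved standardness in type $(D_n,1,2)$ [BES3].
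- Białkowski classified socle deformations of preprojective algebras [B1]. He also proved by computer that the deformations of type $E$ satisfying an additional admissibility condition are trivial for $p\neq2$ [B2]. We impose no such condition (see Lemma 2.1), so our class is larger.
- For $m=t=1$, non-standard examples in bad characteristic come from multiplicative preprojective algebras [K] and rational double points [TU, T].

Twisted periodicity does not imply periodicity in general. Enomoto [E] has given a counterexample whose simple modules have period four.

### New results

Define a set $J$ of positive integers by the table below. In all unlisted cases, $J=\varnothing$.

| $p$ | type | condition for $j\in J$ |
|---|---|---|
| 2 | $(A_{2n-1},m,2)$ | $j$ odd, $jm\le n-2$ |
| 2 | $(A_{2n},m,2)$ | $j$ odd, $j(2m-1)\le 2n-3$ |
| 2 | $(D_n,m,t)$, $t\le2$, $m\equiv t \pmod 2$ | $j$ odd, $jm\le n-3$ |
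| 2 | $(E_n,m,1)$, $n=6,7,8$ | $jm\in\{1\},\ \{1,3,7\},\ \{1,3,7,13\}$, respectively |
| 2 | $(E_6,1,2)$, $(E_6,4,2)$ | $j=1$ |
| 3 | $(E_n,m,1)$, $n=6,7,8$ | $jm\in\{2\},\ \{2\},\ \{2,8\}$, respectively |
| 3 | $(E_6,1,2)$ | $j=2$ |
| 5 | $(E_8,m,1)$ | $jm=4$ |

Note that $p\nmid j$ for every $j\in J$. For each $j\in J$, §4 specifies a path $f_j$ of length $d_j=2+j\ell$ parallel to a mesh relation. Let $\Lambda_j$ be obtained by adding $f_j$ to that relation and killing all paths of length $h$.

**Theorem A.** There are exactly $1+|J|$ deformed mesh algebras of type $(\Delta,m,t)$ up to isomorphism, namely $\Pi$ and the $\Lambda_j$ for $j\in J$.

For such an algebra, $\operatorname{proj}\Lambda$ has an enhancement, unique up to Morita equivalence [M]. So there are exactly $1+|J|$ Hom-finite Krull–Schmidt algebraic triangulated categories with Auslander–Reiten quiver $Q$, up to triangle equivalence.

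Put $L=\Omega^3_{\Lambda^e}\Lambda$ and $D=\operatorname{Hom}_k(\Lambda,k)$. Powers of these bimodules are tensor powers over $\Lambda$. Set
$$\varepsilon=\begin{cases}1&\Delta=A_{2n},\\ (-1)^{m+n-1}&\Delta=A_{2n-1},\ t=2,\\ (-1)^{m+1}&\Delta=D_n\text{ or }E_6,\ t=2,\\ (-1)^m&\text{otherwise.}\end{cases}$$
Call $\Lambda$ *sign-free* if $p=2$ and $\Lambda$ is standard.

**Theorem B.** Let $\Lambda$ be any deformed mesh algebra, and let $s,s'\in\mathbb Z$. Then $L^s\otimes_\Lambda D^{s'}\cong\Lambda$ as bimodules if and only if both of the following hold:

- $S^s\nu^{-s'}\in G$;
- $\Lambda$ is sign-free, or $(-1)^{s\ell}\varepsilon^{s+s'}=1$ in $\mathbb Z$.

The *Calabi–Yau Frobenius dimension* is the least $d\ge0$ with $\Omega^{d+1}_{\Lambda^e}\Lambda\cong D^{-1}$. The *stable Calabi–Yau dimension* is defined by asking only for a natural isomorphism of the induced functors on the stable module category.

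**Corollary C.** Let $\Lambda$ be a deformed mesh algebra with $\Delta\ne A_2$, and let $u>0$ be minimal with $S^u\in G$.

1. $\Lambda$ is symmetric if and only if $\nu\in G$ and either $\varepsilon=1$ or $\Lambda$ is sign-free.
2. $\Lambda$ is periodic. Its period is $3u$ if it is sign-free, and $\operatorname{lcm}(2,3u)$ otherwise.
3. Its Calabi–Yau Frobenius dimension is $3s-1$, where $s>0$ is minimal such that $(s,1)$ satisfies the conditions of Theorem B. If there is no such $s$, it is not Calabi–Yau Frobenius.
4. If $p\ne2$, its stable Calabi–Yau dimension is the same.

For $\Delta=A_2$ every algebra is standard, and [AS] applies. For non-standard algebras with $p=2$, we obtain only bounds on the *stable* Calabi–Yau dimension (§6).

As an example, take $p=2$ and type $(D_6,3,1)$. There are two algebras. The standard one has period 9 and Calabi–Yau Frobenius dimension 5. The other has period 18 and dimension 14.

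The computation in §3 is a twisted version of the computation of $\Pi/[\Pi,\Pi]$ for preprojective algebras in [MOV, S]. Lemma 5.2 is modelled on K. Saito's characterization of quasi-homogeneous singularities by Euler vector fields.

## 2. Filtered deformations

### Standard facts

Let $B$ be the mesh category of $\mathbb Z\Delta$ over $\mathbb Z$, and write $\Pi_R$ for the mesh algebra of $Q$ over a ring $R$. We use two known facts ([BBK], [D, §4], [AS, Prop. 3.1 and §5.1]).

**(M1)** Each $B(X,Y)$ is free of finite rank, and paths of length greater than $h-2$ vanish. Moreover $B(X,\nu X)\cong\mathbb Z$, and the pairing $B(X,Y)\times B(Y,\nu X)\to B(X,\nu X)$ is perfect.

**(M2)** The usual bimodule complex $P_2\to P_1\to P_0\to\Pi_R\to0$, built from relations, arrows and vertices, is exact. Its kernel at $P_2$ is free of rank one on either side, generated by
$$\xi_0=\sum_v(-1)^{\deg v}\tau(v)\otimes v^*.$$
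Here $v,v^*$ run through dual homogeneous bases for a graded Frobenius form. If $\eta_0$ is its Nakayama automorphism and $\kappa$ negates all arrows, then $v\xi_0=\xi_0\mu_0(v)$, where $\mu_0=\kappa\eta_0\tau^{-1}$.

These facts are proved over all fields, with dimensions independent of the field. They therefore hold over $\mathbb Z$, and so over every $R$.

A *scaling automorphism* $\chi$ of $\Pi_R$ fixes the vertices and multiplies arrows by units. Since $\mathbb Z\Delta$ is simply connected, $\chi$ lifts to $\alpha\mapsto c_X^{-1}c_Y\alpha$ for $\alpha:X\to Y$, with units $c_X$. Its *holonomy* $c_{\gamma X}/c_X$ is independent of $X$. It equals $1$ exactly when $\chi$ is inner.

Choose a lift $\tilde X$ of each vertex of $Q$. An arrow $\alpha:X\to Y$ lifts to $\tilde X\to\gamma^{w(\alpha)}\tilde Y$, and this defines a grading $w$ of the path algebra. Each $r_X$ is $w$-homogeneous, say of weight $w_X$. A parallel path of length $2+j\ell$ has weight $w_X+j$. Up to conjugation by a unit of path degree zero, a scaling automorphism of holonomy $c$ is $\alpha\mapsto c^{w(\alpha)}\alpha$.

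By (M1) and simple connectedness, there are isomorphisms $\operatorname{tr}:B(X,\nu X)\to\mathbb Z$ with
$$\operatorname{tr}(vv')=\operatorname{tr}(v'\nu(v)).$$
They are unique up to a common sign. Hence $\operatorname{tr}\circ g=\varepsilon(g)\operatorname{tr}$ for a character $\varepsilon(\cdot)$ of the abelian group $H=\langle\tau,\rho\rangle$. (Omit $\rho$ for $E_7,E_8$.) Proposition 3.2 will show that $\varepsilon(\gamma)$ is the sign $\varepsilon$ of §1.

Choose signs $c_X$ with $c_{\gamma X}=\varepsilon(\gamma)c_X$. The functionals $c_X\operatorname{tr}$ descend to a Frobenius form on $\Pi_R$. Its Nakayama automorphism is
$$\eta_0=\nu\chi,\qquad \chi\text{ a scaling automorphism of holonomy }\varepsilon(\gamma).\tag{1}$$

### Every perturbation is flat

Write $\mathfrak m$ for the arrow ideal and for its images in quotients. For a family $f=(f_X)$ with $f_X\in e_{\tau X}\mathfrak m^3e_X$, put
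$$\Lambda(f)=RQ/\big((r_X+f_X)_X+\mathfrak m^h\big).$$

**Lemma 2.1.** Let $R$ be a field or a discrete valuation ring, and let $\Lambda=\Lambda(f)$.

1. The natural map $\Pi_R\to\operatorname{gr}_{\mathfrak m}\Lambda$ is an isomorphism.
2. The complex $P_2\to P_1\to P_0\to\Lambda\to0$ of this presentation is exact.
3. Its kernel $L$ at $P_2$, and $D=\operatorname{Hom}_R(\Lambda,R)$, are free of rank one on either side. They have generators $\xi,\lambda$ with $v\xi=\xi\mu(v)$ and $v\lambda=\lambda\eta^{-1}(v)$. The automorphisms $\mu,\eta$ are filtered, permute the $e_X$, and satisfy $\operatorname{gr}\mu=\mu_0$ and $\operatorname{gr}\eta=\eta_0$.

*Proof.* (1) The map is surjective. Suppose first that $R$ is a field, and put $N_n(X)=\dim e_X\Lambda/e_X\mathfrak m^n$. For $2\le n\le h$, the presentation gives an exact sequence
$$e_X\Lambda/e_X\mathfrak m^{n-2}\to\bigoplus_{Y\to X}e_Y\Lambda/e_Y\mathfrak m^{n-1}\to e_{\tau X}\mathfrak m/e_{\tau X}\mathfrak m^n\to0.$$
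Therefore
$$N_n(\tau X)\ge1+\sum_{Y\to X}N_{n-1}(Y)-N_{n-2}(X).$$
For $\Pi$ this is an equality, since by (M2) the kernel of $e_X\Pi\to\bigoplus e_Y\Pi$ lies in degree $h-2$. Induction on $n$, together with surjectivity, shows that $\Lambda$ and $\Pi$ have the same numbers $N_n(X)$.

Over a discrete valuation ring, each $\Lambda/\mathfrak m^n$ now has equal dimensions on the two fibres. So it is free of the required rank, and (1) follows.

(2) and (3). Filter $P_i$ by placing its generators in degree $i$. The associated graded complex is that of (M2). Hence the complex is exact and strict, and $\operatorname{gr}L=\Pi_R\xi_0$. Lift $\xi_0$ to $\xi\in\bigoplus e_XLe_{SX}$. It generates $L$ freely on either side and defines $\mu$. Apply the same argument to $D$ with the dual filtration. ∎

*Proof of Proposition 1.1.* The equivalence (1)⇔(2) is [H, Thm. 1.2]. If (3) holds, lifting the arrows gives a surjection $\Lambda(f)\to\Lambda$ for some $f$. It is an isomorphism by dimension, so (1) follows from Lemma 2.1.

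Assume (2). By [XZ, Am], the Auslander–Reiten quiver is one of the quivers $Q$. The Auslander–Reiten triangles give the first three terms of the minimal resolutions of the simple modules. So $\Lambda$ is a quotient of the completed path algebra by relations
$$\sum_{\alpha:Y\to X}c_\alpha\sigma(\alpha)\alpha+\text{longer paths},\qquad c_\alpha\ne0.$$

We claim that rescaling arrows and relations makes every $c_\alpha$ equal to $1$. This asserts surjectivity of a homomorphism of tori. Dually, we must show that integers $n_\alpha$ satisfying $n_\alpha+n_{\sigma\alpha}=0$ and $\sum_{\alpha:Y\to X}n_\alpha=0$ all vanish. To see this, pull them back to $\mathbb Z\Delta$ and remove the leaves of $\Delta$ one at a time. Thus $\Lambda\cong\Lambda(f)$, and Lemma 2.1 gives (3). ∎

## 3. Twisted trace groups

For $F\in H$, define
$$M(F)=\Big(\bigoplus_XB(X,FX)\Big)\Big/\big\langle \alpha v-vF(\alpha)\big\rangle,$$
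where $\alpha:X\to Y$ is an arrow and $v\in B(Y,FX)$. We call the defining relation *rotation*. The group $H$ acts on $M(F)$, and we write $\omega$ for the action of $\tau^{-1}$.

If $\deg F>0$, a full rotation shows that $F$ acts trivially. By (M1), $\operatorname{tr}$ identifies $M(\nu)$ with $\mathbb Z$, on which $H$ acts by $\varepsilon(\cdot)$. In particular $\varepsilon(\nu)=1$.

View $\Delta$ as a star with centre $c$, whose $q$-th arm has $n_q-1$ further vertices. Let $x_q$ be the path of length two from $c$ into that arm and back. The arm relations reduce every excursion into the arm to a signed power of $x_q$. This gives the usual description (cf. [MOV])
$$B(c,\tau^{-i}c)=A_i,\qquad A=\mathbb Z\langle x_q\rangle\big/\big(x_q^{n_q},\ \textstyle\sum_qx_q\big).$$
We write $\omega^nv$ for the copy of $v\in A_i$ starting at $\tau^{-n}c$.

**Lemma 3.1.** Let $\theta$ be an automorphism fixing $c$ and permuting the arms, and let $i\ge1$. Then $M(\theta\tau^{-i})$ is the quotient of $A_i[\omega^{\pm1}]$ by the relations
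$$x_qv=\omega\,v\,\theta(x_q),\qquad\qquad x_q^i=0\ \text{ if $\theta$ fixes the $q$-th arm}.$$

*Proof.* On a fixed arm, let $l_Y$ be the path of length two going outwards from $Y$ and back. Thus $l_c=x_q$, and $l_Y=0$ at the leaf. A path $Y\to\tau^{-i}Y$ within the arm equals $\pm l_Y^i$. Rotation takes $l_Y^i$ to $\pm l_{Y'}^i$, where $Y'$ is the next vertex outwards. So all these paths vanish in $M$. Every other path rotates to one starting over $c$. The stated module therefore surjects onto $M$.

For the inverse, send a path avoiding the $\tau$-orbit of $c$ to zero. Rotate any other path to start in that orbit, and take its class. This is independent of choices and invariant under rotation.

It remains to check a mesh relation $r_Yv$, with $v$ a path. If $v$ meets the orbit of $c$, we can rotate to that orbit without cutting the mesh, and obtain zero in $A$. Otherwise $v$ lies in a fixed arm. Each term then either avoids the orbit of $c$ or rotates to $\pm\omega^nx_q^i$. ∎

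Put $U_n=\mathbb Z[\omega]/(1+\omega+\dots+\omega^{n-1})$. Thus $U_2=\mathbb Z$ with $\omega=-1$.

**Proposition 3.2.** Suppose $\rho$ does not have order three. The nonzero $M(F)$ with $\deg F>0$ are the following.

| $\Delta$ | $F$ | $M(F)$ | action of $\rho$ |
|---|---|---|---|
| $A_{2n}$ | $\rho^d$, $d$ odd, $d\le2n-1$ | $\mathbb Z$ | $1$ |
| $A_{2n-1}$ | $\rho\tau^{-i}$, $i\le n-1$ | $U_2$ | $(-1)^i$ |
| $D_n$ | $(\rho\tau^{-1})^i$, $i\le n-2$ | $U_2$ | $-1$ |
| $E_6$ | $\tau^{-2},\ \rho\tau^{-1},\ \rho\tau^{-5}$ | $U_2$ | $-1$ |
| $E_6$ | $\tau^{-3}$ | $U_3$ | $1$ |
| $E_6$ | $\rho\tau^{-2}$ | $U_4$ | $\omega^2$ |
| $E_7$ | $\tau^{-2},\tau^{-4},\tau^{-8}$ | $U_2$ | |
| $E_7$ | $\tau^{-3}$ | $U_3$ | |
| $E_8$ | $\tau^{-2},\tau^{-4},\tau^{-8},\tau^{-14}$ | $U_2$ | |
| $E_8$ | $\tau^{-3},\tau^{-9}$ | $U_3$ | |
| $E_8$ | $\tau^{-5}$ | $U_5$ | |

If $\rho$ has order three, then $M(\rho^{\pm1}\tau^{-2})=0$ and $\varepsilon(\rho)=1$.

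*Proof.* By (M1), we may assume $\deg F\le h-2$.

**Type $A$.** For $F=\tau^{-i}$, take $c$ to be a leaf. Then $A=\mathbb Z$ and $M(F)=0$.

For $A_{2n-1}$ and $\theta=\rho$, take $c$ in the middle. Then $A=\mathbb Z[x]/(x^n)$ and $\theta(x)=-x$, and Lemma 3.1 gives the entry.

For $A_{2n}$ and $F=\rho^d$ with $d$ odd, every path $X\to FX$ crosses the middle. Parallel paths agree up to sign, so $M(F)$ is generated by the zigzags between the two middle rows. Rotating a zigzag amounts to applying $\rho$. Thus $M(F)$ is cyclic and $\rho$ acts trivially. The paths of length two, with signs alternating from row to row, form a natural transformation $1\to\tau^{-1}$. Multiplication by a power of it maps $M(F)$ onto $M(\nu)=\mathbb Z$. Hence $M(F)=\mathbb Z$.

**Type $D$.** Here $A=\mathbb Z\langle x,y\rangle/(x^2,y^2,(x+y)^{n-2})$, and $\rho$ interchanges $x,y$. The group $A_i$ is spanned by the two alternating words $v,v'$, and the third arm imposes $v+v'=0$. For $\theta=\rho^i$, rotation says $v=\omega v'$ and $v'=\omega v$. For $\theta=\rho^{i+1}$, it kills both words.

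If $\theta$ has order three, the degree-two part of $A$ is spanned by $x\theta(x)$. This rotates to $\theta(x)^2=0$.

**Type $E$, with $\theta=1$.** Here $A=\mathbb Z\langle x,y\rangle/(x^2,y^3,z^N)$, where $z=x+y$ and $N=3,4,5$. Put
$$a=xy,\qquad b=xy^2,$$
of degrees 2 and 3. Modulo $x^2,y^3$ and the pure powers $x^i,y^i$, the rotation classes of words in $x,y$ are exactly those of words in $a,b$.

Let $p_n$ be the sum of all words in $a,b$ of degree $n$, so that $xz^{n-1}x=p_nx$. The remaining relations are $z^i$ and $z^Nv$, where we may take $v$ to be a word in $x,z$. Those involving $x$ rotate to the products $p_{n_1}\cdots p_{n_q}$ with $n_1>N$. In each word of $z^i$, rotate backwards by at most two letters to reach an $x$. This turns $z^i$ into
$$T_i=(1+\omega^{-1})\,a\,p_{i-2}+(1+\omega^{-1}+\omega^{-2})\,b\,p_{i-3}.$$
Consequently $M_i:=M(\tau^{-i})$ is the quotient of $C_i[\omega^{\pm1}]$ by $T_i$ and by $vv'=\omega^{\deg v}v'v$, where
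$$C=\mathbb Z\langle a,b\rangle/(p_n:n>N).$$

Take $N=5$. Since $p_n=ap_{n-2}+bp_{n-3}$, the ideal is generated by $p_6$, $p_7$ and $bp_5$. So the relations of $C$ are
$$b^2=-a^3,\qquad a^2b+aba+ba^2=0,\qquad bab=a^4.$$
They imply that $a^3$ is central and that $ba^2b=0$. Hence $M_i$ is generated by $a^{i/2}$ or by $a^{(i-3)/2}b$, and $M_1=0$.

- For $i=2,3,4,5$, only rotation and $T_i$ contribute. They give $U_2,U_3,U_2,U_5$.
- For $i=6$, the element $a^3=-b^2$ is fixed by $\omega^2$ and $\omega^3$. So $\omega=1$, and $T_6=2a^3+3b^2$ kills it.
- For $i=7,11,13$, multiples of $p_7$ give $1+\omega^2+\omega^4=0$. Since also $\omega^i=1$, we get $\omega=1$ and $3M_i=0$. Now $T_7=7a^2b$. For $n=4,5$ we have $a^nb=a^{n-4}bab^2=-a^{n-4}ba^4$, so $2M_{11}=2M_{13}=0$. All three modules vanish.
- For $i=8$, we have $T_8=0$ in $C$. The relations are $a^4=-ab^2$, $\omega^2=1$ and, from $bab+b^2a=0$, $1+\omega^3=0$. This gives $U_2$.
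- For $i=9$, we have $T_9=0$ in $C$. The relations are $b^3=-a^3b$, $\omega^3=1$ and $1+\omega^2+\omega^4=0$. This gives $U_3$.
- For $i=10,12$, the generators $a^5=-b^2a^2$ and $a^6=a^2bab$ rotate to multiples of $ba^2b=0$.
- For $i=14$, we know $M_{14}=M(\nu)=\mathbb Z$. The equality $a^7=-b^3ab=-\omega^3b^2ab^2=-\omega^3a^7$ gives $\omega=-1$.

For $N=4,3$ the modules are quotients of these. The relation $p_5$ kills $M_5$, since $1+\omega^2$ is a unit in $U_5$. For $N=4$, the module $M_8=M(\nu)$ remains $\mathbb Z$. For $N=3$, the relation $p_4$ kills $M_4$. Finally, for $N=3$ the symmetry $y\mapsto-x-y$ sends the classes of $a,b$ to $-a,b$.

**Type $E_6$, with $\theta=\rho$.** Use instead the two long arms, so that $A=\mathbb Z\langle x,y\rangle/(x^3,y^3,(x+y)^2)$ and $\rho$ interchanges $x,y$.

- For $i=1,2$, all words form a single rotation class, of size 2 or 4. The only further relation is their sum. This gives $U_2$ and $U_4$, with the stated action of $\rho$.
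- For $i=3,4$, the only class other than that of $x^i$ is that of $x^{i-2}yx$. The relation $x^{i-2}(x+y)^2$ kills it.
- For $i=5$, the classes containing no multiple of $x^3$ or $y^3$ are those of $xxyxx$ and $xyxyx$. The relations $xyx(x+y)^2$ and $xxy(x+y)^2$ read $xyxyx=-xyxxy$ and $xxyxx=-xxyyx$. The last three words lie in one class. Since $M(\nu)=\mathbb Z$, this forces $\omega=-1$. Since $\nu$ acts trivially, $\rho=-1$. ∎

## 4. Obstructions and centres

Over a field $\mathbb F$, consider the linearization of the mesh relations:
$$\partial:\bigoplus_{\alpha:X\to Y}e_X\Pi e_Y\to\bigoplus_Xe_{\tau X}\Pi e_X,\qquad (\partial v)_X=\sum_{\alpha:Y\to X}\big(v_{\sigma\alpha}\alpha+\sigma(\alpha)v_\alpha\big).$$
It is linear over the centre $Z(\Pi)$. The target lives in the degrees $d_j=2+j\ell$. Let $O_j$ be the cokernel in degree $d_j$.

**Lemma 4.1.** For $j\ge1$, the space $O_j$ has dimension one if $j\in J$, and is zero otherwise. Here $J$ is taken for the characteristic of $\mathbb F$.

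*Proof.* Put $F=\gamma^j\tau^{-1}$. The image of $\partial$ imposes $\alpha v=-vF(\alpha)$. Multiplying $B(X,FX)$ by $(-1)^{\operatorname{height}X}$ removes this sign and multiplies the action of $\gamma$ by $(-1)^\ell$. Therefore
$$O_j\cong\mathbb F\otimes M(\gamma^j\tau^{-1})/(\gamma-(-1)^\ell).$$
We read off the integral quotient from Proposition 3.2. Except in type $(A_{2n},m,2)$, put $i=1+jm$.

- If $t=1$, the modules that occur are $U_q$ with $q$ a prime dividing $i$. Thus $q\nmid m$, and $U_q/(\omega^m-1)=\mathbb Z/q$.
- In type $(A_{2n},m,2)$, we need $j$ odd and $d_j\le2n-1$. The quotient is $\mathbb Z/2$.
- In type $(A_{2n-1},m,2)$, we need $j$ odd and $i\le n-1$. Then $\gamma$ acts as $(-1)^{i+m}=-1$, giving $\mathbb Z/2$.
- In type $(D_n,m,2)$, we need $i\le n-2$ and $j\equiv i\pmod2$. So $j$ is odd, $m$ is even and $\gamma=-1$, giving $\mathbb Z/2$.
- In type $(E_6,m,2)$, the possibilities are $(m,j)=(1,1),(4,1),(1,2)$. They give $\mathbb Z/4,\ \mathbb Z/2,\ \mathbb Z/3$.
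- If $t=3$, degrees force $j=m=1$, and the module vanishes. ∎

We choose the following paths $f_j$, whose classes generate $O_j$:

- in type $A$, a zigzag of length $d_j$ along a middle edge;
- in type $D$, the alternating word $xyx\cdots$ with $1+jm$ letters;
- in type $E$ with $t=1$ or $p=3$, the word among $a,b,a^2,ab,a^4,b^3,a^7$ of degree $1+jm$;
- in types $(E_6,1,2)$ and $(E_6,4,2)$ with $p=2$, the words $x^2$ and $xyxyx$ in the long arms, respectively.

We regard $f_j$ as a family with one nonzero component, so that $\Lambda_j=\Lambda(f_j)$.

**Lemma 4.2.** If $J\ne\varnothing$ for $k$, then $\dim Z(\Pi_{\mathbb F})$ is independent of the field $\mathbb F$.

*Proof.* The centre lives in the degrees $j\ell$, where it consists of the $G$-invariant natural transformations $\zeta:1\to\gamma^j$. Put $F=\nu\gamma^{-j}$. By (M1), families $\zeta_X:X\to\gamma^jX$ correspond bijectively to functionals $v\mapsto\operatorname{tr}(v\zeta_{FX})$ on $\bigoplus B(X,FX)$. Naturality corresponds to invariance under rotation. Hence
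$$Z(\Pi_{\mathbb F})_{j\ell}\cong\operatorname{Hom}_{\mathbb Z}\big(M(\nu\gamma^{-j})/(\gamma-\varepsilon),\ \mathbb F\big).\tag{2}$$

It suffices to show that these quotients are torsion-free. If $\deg F=0$, then $G$ permutes a basis of $M(F)$ freely, so this is clear.

If $\deg F>0$ and $M(F)$ has rank one, the table shows that $\gamma$ acts as $\varepsilon$. For $(A_{2n-1},m,2)$, use here that $j$ must be even. The remaining nonzero cases are as follows.

- For $E_6$, the module $U_3$ occurs only in type $(E_6,2,2)$, where $J=\varnothing$.
- For $E_6$, the module $U_4$ requires $t=1$ and $jm=3$. Then $U_4/(\omega^m+1)=\mathbb Z$.
- For $E_7,E_8$, the module $U_3$ requires $jm\in\{5,11\}$, and $U_5$ requires $jm=9$. Then $\gamma-\varepsilon=\omega^m+1$ is a unit. ∎

Call $j\in J$ *exceptional* if $p=2$, the type is $(E_7,1,1)$ or $(E_8,1,1)$, and $j\in\{1,3\}$.

**Lemma 4.3.** Let $j<j'$ lie in $J$, with $j$ not exceptional. There is $\zeta\in Z(\Pi)$ of degree $(j'-j)\ell$ such that $\zeta f_j$ generates $O_{j'}$.

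*Proof.* In types $A$ and $D$, we have $p=2$ and $j'-j$ is even. In type $A$, take a power of the transformation $1\to\tau^{-1}$ used in §3.

In type $D$, take a power of the following $H$-invariant natural transformation $1\to\tau^{-2}$. At $c$ it is $xy+yx$, and along the third arm it is $l_Y^2$. At the leaf with $x=\alpha'\alpha$ it is $\alpha y\alpha'$, and it is defined symmetrically at the other short leaf. It lengthens each alternating word by two letters.

There remains $E_8$, where $(f_j,f_{j'})$ is $(a^4,a^7)$ or $(b,b^3)$. The duality (2) also holds over $\mathbb Z$. Applied to $M(\tau^{-8})=U_2$, it gives a $\tau$-invariant $\zeta:1\to\tau^{-6}$ such that $\zeta a^4$ generates $M(\nu)$.

Write $x=\alpha'\alpha$. At the short leaf, the morphisms are spanned by words in $\alpha y\alpha'$ and $\alpha y^2\alpha'$. These rotate to the same words in $a,b$. Since $\alpha z^5\alpha'=0$, the component of $\zeta$ at this leaf is an integer multiple of $b^2$. The multiple is $\pm1$, because $\zeta a^4$ generates $M(\nu)$. Thus $\zeta b=\pm b^3$. ∎

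## 5. The order of a deformation

A *framing* of $\Lambda$ is a homomorphism $\pi$ from the path algebra to $\Lambda$ inducing $\Pi\cong\operatorname{gr}\Lambda$. We use the following step over any field.

**Correction step.** Suppose $\pi(r+f)\subset\operatorname{rad}^d\Lambda$, with $d\ge3$, and suppose its degree-$d$ term equals $\partial v$. Replacing $\pi(\alpha)$ by $\pi(\alpha)-\pi(v_\alpha)$ gives a framing with $\pi(r+f)\subset\operatorname{rad}^{d+1}\Lambda$.

Say that $\Lambda$ has *order* $j\in J$ if some framing satisfies $\pi(r+f_j)\subset\operatorname{rad}^{d_j+1}\Lambda$.

**Lemma 5.1.** Over any field of characteristic zero, $\Lambda(f)\cong\Pi$. Over $k$, every deformed mesh algebra is standard or has some order $j\in J$.

*Proof.* Apply the correction step repeatedly to $\pi(r)$. If it never stops, we reach $\pi(r)=0$, and $\Lambda\cong\Pi$. By Lemma 4.1, this always happens in characteristic zero.

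Otherwise it stops in a degree $d_j$ with $j\in J$. One more correction gives $\pi(r)\equiv c\,\pi(f_j)$ modulo $\operatorname{rad}^{d_j+1}$, with $c\ne0$. Multiply each $\pi(\alpha)$ by $c_1^{w(\alpha)}$, where $c_1^j=-c$. ∎

**Lemma 5.2.** Let $\Lambda$ have order $j$, with a framing as in the definition, and put $\bar\Lambda=\Lambda/\operatorname{rad}^{d_j+1}$. There is no derivation $\delta$ of $\bar\Lambda$ with $\delta(e_X)=0$ and $\delta(\alpha)\equiv w(\alpha)\alpha \pmod{\operatorname{rad}^2}$.

Consequently $\Lambda$ is not standard, and its order is an isomorphism invariant.

*Proof.* Put $d=d_j$ and $f=f_j$. By Lemma 2.1 and a dimension count, $\bar\Lambda=kQ/I$ with $I=(r+f)+\mathfrak m^{d+1}$. Since $\mathfrak mf+f\mathfrak m\subset\mathfrak m^{d+1}$, we have
$$I\cap\mathfrak m^3\subset(r)+\mathfrak m^{d+1}.$$

Suppose $\delta$ exists. Lift it to a derivation $E+E'$ of $kQ$, where $E(\alpha)=w(\alpha)\alpha$ and $E'(\alpha)\in\mathfrak m^2$. The lift preserves $I$. Apply it to $r_X+f_X$ and subtract $w_X(r_X+f_X)$. This gives
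$$jf_X+E'(r_X)\in I\cap\mathfrak m^3.$$
Taking components of degree $d$ shows that $jf\in\operatorname{im}\partial$. This is impossible, because $p\nmid j$ and $f$ generates $O_j$.

If $\bar\Lambda\cong\operatorname{gr}\bar\Lambda$, we could choose an isomorphism inducing the identity on associated graded algebras and matching the $e_X$. Transporting $E$ would give such a $\delta$. Thus $d_j$ is the least $d$ with $\Lambda/\operatorname{rad}^{d+1}\not\cong\Pi/\operatorname{rad}^{d+1}$. ∎

## 6. Proof of Theorem B and Corollary C

By Lemma 2.1, $L^s\otimes D^{s'}\cong\Lambda$ exactly when $\psi=\eta^{-s'}\mu^s$ is inner. On vertices, $\psi$ acts as $S^s\nu^{-s'}$. If $\psi$ is inner, it fixes all vertices. As $Q$ has no multiple arrows, $S^s\nu^{-s'}$ is then a deck transformation, so it lies in $G$.

Assume from now on that $S^s\nu^{-s'}\in G$. By (1) and (M2), $\operatorname{gr}\psi$ is a scaling automorphism of holonomy
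$$c=(-1)^{s\ell}\varepsilon^{s+s'}.$$
For $\Lambda=\Pi$ we may take $\psi=\operatorname{gr}\psi$, which is inner exactly when $c=1$ in the ground field. This proves the standard case, over any field.

Now let $\Lambda$ have order $j$, so that $p>0$. Write $\Lambda=\Lambda(f)$ with $f\equiv f_j\pmod{\mathfrak m^{d_j+1}}$. Let $W$ be the ring of Witt vectors of $k$, with fraction field $K$. Lift $f$ to $W$. Lemma 2.1 gives a $W$-free lift $\tilde\Lambda$ of $\Lambda$ and a lift $\tilde\psi$ of $\psi$. The constructions commute with base change, because the complex in that lemma splits over $W$. After composing with an inner automorphism, we may assume
$$\operatorname{gr}\tilde\psi(\alpha)=c^{w(\alpha)}\alpha.$$

**Case $c=1$.** By Lemma 5.1, $\tilde\Lambda_K\cong\Pi_K$. By the standard case, $\tilde\psi_K$ is therefore inner. The space
$$Z_\psi=\{\zeta\in\Lambda: v\zeta=\zeta\psi(v)\text{ for all }v\}$$
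is defined by linear equations that lift to $W$. Semicontinuity and Lemma 4.2 give
$$\dim_kZ_\psi\ \ge\ \dim_KZ_{\tilde\psi_K}=\dim_KZ(\Pi_K)=\dim_kZ(\Pi).$$
On the other hand, $\operatorname{gr}\psi=1$ implies $\operatorname{gr}Z_\psi\subset Z(\Pi)$. Hence $\operatorname{gr}Z_\psi=Z(\Pi)$. So $Z_\psi$ contains an element with leading term $1$. This is a unit, and $\psi$ is inner.

Taking $\psi=1$ in this argument also proves
$$\operatorname{gr}Z(\Lambda)=Z(\Pi).\tag{3}$$

**Case $c=-1$, $p\ne2$.** Here $\operatorname{gr}\psi$ is not inner, so neither is $\psi$.

**Case $c=-1$, $p=2$.** Suppose $\psi$ is conjugation by a unit. Since $\psi$ fixes the $e_X$ and $\operatorname{gr}\psi=1$, we may take the unit in $1+\bigoplus e_X\mathfrak me_X$. Lift it to such a unit of $\tilde\Lambda$ and use it to modify $\tilde\psi$. Then $\tilde\psi\equiv1\pmod2$, and $\operatorname{gr}\tilde\psi$ is unchanged.

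The reduction $\delta$ of $(\tilde\psi-1)/2$ modulo 2 is a derivation of $\Lambda$ killing the $e_X$. It satisfies
$$\delta(\alpha)\equiv\frac{(-1)^{w(\alpha)}-1}{2}\,\alpha=w(\alpha)\alpha\pmod{\operatorname{rad}^2}.$$
It descends to $\bar\Lambda$, contradicting Lemma 5.2. This proves Theorem B. ∎

*Proof of Corollary C.* Part (1) is the case $(s,s')=(0,1)$.

Suppose $\Omega^n_{\Lambda^e}\Lambda$ is invertible and $3\nmid n$. Then both $\Omega^n$ and $\Omega^3$ permute the simple modules, so $\Omega$ does too. This forces Loewy length two, that is, $\Delta=A_2$. Since $\Omega^{3s}_{\Lambda^e}\Lambda\cong L^s$, part (3) follows.

For (2), consider the character $\varepsilon'(g)=(-1)^{\deg g}\varepsilon(g)$. The sign condition for $(s,0)$ is $\varepsilon'(\gamma)^s=1$. We have $\varepsilon'(S)=(-1)^h\varepsilon(\tau)=-1$. If $u$ is even, $s=u$ satisfies the sign condition. If $u$ is odd, then $S^u\in G$ forces $\varepsilon'(\gamma)=-1$, and the least solution is $s=2u$.

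For (4), the standard case is in [AS]. Otherwise $\Lambda$ has Loewy length at least four. We use two results of Ivanov and Volkov, as in [AS, §§5.3–5.4].

- The stable Calabi–Yau condition in dimension $d$ means that $\Omega^{d+1}_{\Lambda^e}\Lambda\otimes D$ is the twist of $\Lambda$ by a stably inner automorphism [IV, Thm. 1.8].
- When $\operatorname{soc}^2\Lambda\subset\operatorname{rad}^2\Lambda$, a stably inner automorphism is inner modulo $\operatorname{rad}^2\Lambda$ [IV, Cor. 2.11].

They give $d=3s-1$, $S^s\nu^{-1}\in G$ and $(-1)^{s\ell}\varepsilon^{s+1}=1$ in $k$. Thus the stable Calabi–Yau dimension of $\Lambda$ lies between the Calabi–Yau Frobenius dimensions of $\Pi$ and of $\Lambda$, with $\infty$ allowed. For $p\ne2$ these bounds coincide. ∎

## 7. Proof of Theorem A

The algebra $\Lambda_j$ has order $j$. By Lemmas 5.1 and 5.2, it remains to show that any $\Lambda$ of order $j$ is isomorphic to $\Lambda_j$.

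### Non-exceptional orders

Apply the correction step repeatedly to $\pi(r+f_j)$. It can stop only in a degree $d_{j'}$ with $j<j'\in J$. Take $\zeta$ as in Lemma 4.3. By (3), it lifts to $\tilde\zeta\in Z(\Lambda)$.

For $c\in k$, put $g=1+c\tilde\zeta$ and define a new framing by $\pi'(\alpha)=g^{w(\alpha)}\pi(\alpha)$. Then
$$\pi'(r_X+f_{j,X})=g^{w_X}\big(\pi(r_X+f_{j,X})+(g^j-1)\pi(f_{j,X})\big).$$
This still lies in $\operatorname{rad}^{d_{j'}}$, and the class in $O_{j'}$ has changed by $jc\,\zeta f_j$. Since $p\nmid j$, some $c$ makes the class vanish, and the corrections continue. We finally reach $\pi(r+f_j)=0$. Hence $\Lambda\cong\Lambda_j$ by dimension.

### Exceptional orders

Now $p=2$, $m=t=1$, $\Delta\in\{E_7,E_8\}$ and $j\in\{1,3\}$. Put
$$e(\Lambda)=\dim\Lambda/[\Lambda,\Lambda]-|Q_0|.$$

*Step 1: $e(\Lambda)=0$ if $j=1$, and $e(\Lambda)\le1$ if $j=3$.*

Here $\operatorname{coker}\partial=\Pi/[\Pi,\Pi]$. By Proposition 3.2, it has a basis consisting of the vertices, $a,a^2,a^4$ and, for $E_8$, $a^7$.

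The element $\sum_Xr_X$ is a sum of commutators. So $[\Lambda,\Lambda]$ contains an element with leading term $f_j$, which is $a$ for $j=1$ and $a^2$ for $j=3$.

In characteristic 2, the subspace $[\Lambda,\Lambda]$ is closed under squaring. It is also closed under multiplication by $Z(\Lambda)$. Squaring produces the later leading terms among $a^2,a^4$. For $E_8$, Lemma 4.3 and (3) then produce $a^7$ modulo $[\Pi,\Pi]$. Since $\operatorname{gr}[\Lambda,\Lambda]\supset[\Pi,\Pi]$, the bounds follow.

*Step 2: presentations of $\Lambda$ fill a set of codimension at most $e(\Lambda)$.*

Let $T=kQ/\mathfrak m^h$ and $V=\bigoplus_Xe_X\mathfrak m^2e_X\subset T$. Let $V^\circ\subset V$ be the open set where all quadratic coefficients are nonzero. For $y\in V^\circ$, let $I_y$ be the ideal generated by the components of $y$. By the rescaling in §2 and Lemma 2.1, $T/I_y$ is a deformed mesh algebra of our type.

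Write $\Lambda=T/I_y$ with $y=r+f$. Consider the morphism
$$(\phi,v)\longmapsto\phi(y+v).$$
Here $\phi$ is an automorphism of $T$ fixing the vertices, and $v\in I_y\cap V$ satisfies $y+v\in V^\circ$. The domain is open in an affine space. We have $I_{y+v}\subset I_y$, with equality by dimension. So every point of the image presents $\Lambda$.

The differential at $(1,0)$ is $(\delta,v)\mapsto\delta(y)+v$, where $\delta$ is a derivation. Its cokernel is the cokernel of
$$\operatorname{Hom}_{\Lambda^e}(P_1,\Lambda)\to\operatorname{Hom}_{\Lambda^e}(P_2,\Lambda)\tag{4}$$
with the span of the vertices removed.

Write $(-)^\vee=\operatorname{Hom}_{\Lambda^e}(-,\Lambda^e)$. As $\Lambda^e$ is self-injective, the cokernel of (4) is $L^\vee\otimes_{\Lambda^e}\Lambda$. Theorem B with $(s,s')=(1,1)$ gives $L\cong D^{-1}\cong\Lambda^\vee$. Thus $L^\vee\cong\Lambda$, and the cokernel of (4) is isomorphic to $\Lambda/[\Lambda,\Lambda]$.

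The dimension of the image is at least the rank of the differential. The image is therefore a constructible set of codimension at most $e(\Lambda)$.

*Step 3: conclusion.*

For order 1, these constructible sets are dense in $V$. Any two meet, so all algebras of order 1 are isomorphic.

Let $V_1\subset V^\circ$ consist of the presentations not of order 1. By §5, it is obtained by rescaling arrows and relations from the affine space
$$\{r+f:\text{ the degree-four part of $f$ vanishes in }O_1\}.$$
Hence $V_1$ is irreducible. It misses a dense constructible set, so its closure is a proper subset of $V$.

For an algebra of order 3, the set from Step 2 lies in $V_1$ and has codimension at most one in $V$. It is therefore dense in $\overline{V_1}$. Again any two such sets meet, so all algebras of order 3 are isomorphic. This proves Theorem A. ∎
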